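\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\Alph{enumi})}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\gl}{\gamma_{\mathrm{lin}}}
\newcommand{\gs}{\gamma_{\mathrm{sub}}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\rej}{rej}

\title{Robust Proximity Search in High Dimensions:\\
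Sharp Thresholds for Sublinear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ disjoint balls in $\R^d$ and a number $k$, we determine how well the distance to the $k$th nearest ball can be approximated in sublinear space when $d$ is part of the input. With space $(n/k)\,\mathrm{poly}(d,\log n)$, the threshold for the approximation factor is exactly $2\sqrt3+\sqrt6-\sqrt2-1\approx3.499$. With space $\mathrm{poly}(n/k,d,\log n)$, it is exactly $\sqrt{5+2\sqrt2}\approx2.798$. For points, both thresholds equal $\sqrt5$. Above each threshold we give a deterministic data structure. Below it, $\Omega(n)$ bits are needed, even for randomized structures in dimension $O(\log n)$.
\end{abstract}

\section{Introduction}

In the \emph{nearest neighbor} problem, one preprocesses $n$ points in $\R^d$ so that the point closest to a query can be found quickly. Efficient $(1+\eps)$-approximate solutions are known in fixed dimension \cite{AMNSW,H01} and in high dimensions \cite{HIM}. They store something for every input point, which cannot be avoided; see Indyk and Wagner \cite{IW} for bounds on the number of bits.

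The distance to the $k$th nearest neighbor is less sensitive to noise, and it can also be stored more compactly. Har-Peled and Kumar showed that it can be $(1+\eps)$-approximated in $O(n/k)$ space, first for points \cite{HK12} and then for disjoint balls \cite{HK14}. The rank $k$ is exact in these results. In contrast, a random sample preserves the rank only approximately, and changing the rank by one can change the distance by any factor.

The constants in \cite{HK12,HK14} are exponential in $d$, so the saving in space is gone once $d$ is about $\log k$. Little is known beyond this range. For points, a greedy packing of balls containing $k$ points each gives a $3$-approximation from $n/k$ stored points, in any metric space. This is the idea behind quorum clustering \cite{CDHKS} and density nets \cite{CDG}. For $k=n$, which is the farthest neighbor problem, $\sqrt2$ is the threshold for small space \cite{GIV,PSSS}. The sublinear sketches of Coleman \emph{et al.}\ \cite{CBS} assume a gap in the distances from the query.

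In this paper we find exactly which approximation factors survive in high dimensions. Put
\[
\gs=\sqrt{5+2\sqrt2}\approx2.798,\qquad
\gl=2\sqrt3+\sqrt6-\sqrt2-1\approx3.499 .
\]
For every fixed $\eps>0$ and all $n,k,d$, we build the following deterministic data structures in polynomial time (Theorem~\ref{thm:upper}).
\begin{center}
\begin{tabular}{lll}
Input & Approximation factor & Space and query time\\ \hline
points & $\sqrt5+\eps$ & $O_\eps(d\,n/k)$\\
disjoint balls & $\gl+\eps$ & $O_\eps(d\,(n/k)\log n)$\\
disjoint balls & $\gs+\eps$ & $O_\eps(d\,(n/k)^2\log n)$
\end{tabular}
\end{center}
All three constants are optimal (Theorem~\ref{thm:lower}). Any factor below $\sqrt5$ for points, or below $\gs$ for balls, requires $\Omega(n)$ bits in dimension $O(\log n)$, for every $k\le n/2$. Any factor below $\gl$ for balls requires $\Omega(n)$ bits for certain values of $k$ that exceed every power of $\log n$. So balls have two distinct thresholds, while points have one. We also show that the exponential dependence on $d$ in \cite{HK12,HK14} is necessary for every factor below $\sqrt5$.

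For example, consider the median distance from a query to $n$ points of polynomial spread in dimension $C\log n$, with $C$ large. It has a $2.24$-approximate summary of $O(\log^2n)$ bits, while every $2.23$-approximate summary needs $\Omega(n)$ bits.

Our structures estimate the distance, and do not report a ball. A query scans the whole structure, and the hidden constants grow very quickly as $\eps$ decreases.

The upper bounds share one argument. We describe a query by its distances to a few \emph{landmarks}. Whenever two queries have almost the same description but very different answers, both become landmarks. If this happens too often, Ramsey's theorem yields a nearly regular simplex, half of whose vertices have small answers and half large ones. A double count shows that such a simplex does not exist. For the lower bound at $\gl$, we build a ball packing from the short code of Barak \emph{et al.}\ \cite{BGHMRS}.

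\section*{Paper Organization}

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:scale} reduces the problem to a single distance scale. In Section~\ref{sec:hubs} we split the relevant queries into few groups, and in Section~\ref{sec:simplex} we prove that a constant number of landmarks suffices for each group. The data structure is assembled in Section~\ref{sec:ds}. The lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:concl} lists open problems.

\section{Problem definition and notation}\label{sec:def}

The input is a set $\B$ of $n$ pairwise disjoint closed balls in $\R^d$, and an integer $1\le k\le n$. A ball $b$ has center $c_b$ and radius $r_b\ge0$; points are balls of radius zero. Let $\dist(q,b)=\max(\nr{q-c_b}-r_b,0)$, and let $f(q)$ be the $k$th smallest of the numbers $\dist(q,b)$, for $b\in\B$. A data structure is \emph{$\alpha$-approximate} if, given $q\in\R^d$ and without access to $\B$, it returns a number in $[f(q),\alpha f(q)]$. In the upper bounds a word holds a real number; see Remark~\ref{rem:bits} for the number of bits.

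The preprocessing uses extra coordinates. We view $\R^d$ as a subspace of the Euclidean space $\HH$ of finitely supported real sequences. Each input ball is regarded as the ball of $\HH$ with the same center and radius. These balls are still disjoint, and $f$ is now defined on all of $\HH$.

\begin{observation}\label{obs:basic}
If the distances from $q$ and from $q'$ to each center differ by at most $\eta$, then $|f(q)-f(q')|\le\eta$. In particular, $f$ is $1$-Lipschitz. For $k\ge2$, disjointness implies that $f>0$, and that $f(c_b)>r_b$ for all $b\in\B$.
\end{observation}

For a random point $X$, an independent copy $X'$, and a fixed point $p$, we have
\begin{equation}\label{eq:var}
\E\nr{X-p}^2=\nr{\E X-p}^2+\tfrac12\E\nr{X-X'}^2 .
\end{equation}
Taking $X$ uniform on a finite set gives Rankin's bound \cite{Ran}.

\begin{observation}\label{obs:rankin}
If $N$ points lie in a ball of radius $u$ and their pairwise distances are at least $v$, then $(1-1/N)v^2\le2u^2$.
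\end{observation}

\begin{assumption}\label{ass:par}
Fix $\eps\in(0,1)$, and put $\delta=\eps/10$. Let $M$ be a sufficiently large integer depending only on $\eps$, and put $\eta=1/M$. We assume that $k\ge M$, since otherwise storing the input takes $O_\eps(dn/k)$ words.
\end{assumption}

The constants in $O(\cdot)$ are absolute in Sections~\ref{sec:def}--\ref{sec:ds}, and those in $O_\eps(\cdot)$ depend only on $\eps$. We write $o(1)$ for a quantity that tends to zero as $M\to\infty$ with $\eps$ fixed, uniformly over all inputs.

Put $R=1+\sqrt2+\delta<2.6$ and $h=\lceil k/2\rceil$. A ball is \emph{small} at scale $\rho$ if its radius is at most $R\rho$.

\begin{lemma}\label{lem:small}
If $f(q)\le(1+\eta)\rho$, then at least $h$ balls that are small at scale $\rho$ are within distance $f(q)$ of $q$. Their centers are within distance $4\rho$ of $q$.
\end{lemma}

\begin{proof}
Take $\rho=1$, and suppose that $N$ balls of radius larger than $R$ are within distance $1+\eta$ of $q$. Each contains a ball of radius exactly $R$ at the same distance from $q$. The centers of these inner balls are at least $2R$ apart, and are within distance $R+1+\eta\le\sqrt2R-\delta/5$ of $q$. Observation~\ref{obs:rankin} gives $N=O(1/\delta)$, so $N\le k/2$. The last claim holds since $R+1+\eta<4$.
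\end{proof}

\section{Reduction to a single scale}\label{sec:scale}

We start with a coarse estimate, in the style of \cite{CDHKS,CDG}. Associate with each center $c$ the ball of radius $4f(c)$ around it. Scan the centers in increasing order of $f$, and select a center if its associated ball is disjoint from those of all centers selected earlier. Let $Z$ be the set of selected centers, and put
\[
U(q)=\min_{c\in Z}\bigl(\nr{q-c}+f(c)\bigr).
\]

\begin{lemma}\label{lem:coarse}
We have $|Z|\le2n/k$. The function $U$ is $1$-Lipschitz, $U\ge f$, and $U(c_b)\le9f(c_b)$ for every $b\in\B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, each associated ball contains at least $k/2$ centers, which bounds $|Z|$. The function $U$ is a minimum of $1$-Lipschitz functions, each of which is at least $f$ by Observation~\ref{obs:basic}. Finally, for each $b$ there is $c\in Z$ with $f(c)\le f(c_b)$ whose associated ball meets that of $c_b$. Thus $\nr{c_b-c}\le8f(c_b)$.
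\end{proof}

The \emph{scales} are the integer powers of $1+\eps$. A ball $b$ is \emph{active} at scale $\rho$ if $\rho/20\le f(c_b)\le6\rho$. Let $n_\rho$ be the number of such balls. Each ball is active at $O(1/\eps)$ scales, so
\begin{equation}\label{eq:active}
\sum_\rho n_\rho=O(n/\eps).
\end{equation}

\begin{lemma}\label{lem:active}
Suppose that $f(y)\le1.1\rho$ and $U(y)>1.6\rho$. Then every small ball within distance $1.1\rho$ of $y$ is active at scale $\rho$.
\end{lemma}

\begin{proof}
For such a ball $b$, we have $f(c_b)\le f(y)+\nr{y-c_b}\le6\rho$. Suppose that $f(c_b)<\rho/20$. Then $r_b<\rho/20$ by Observation~\ref{obs:basic}, and
\[
U(y)\le\nr{y-c_b}+U(c_b)\le(1.1+1/20+9/20)\rho=1.6\rho,
\]
a contradiction.
\end{proof}

\section{Grouping the queries}\label{sec:hubs}

We treat the three data structures together, using the following parameters.
\begin{center}
\begin{tabular}{clcccl}
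Case & Input & $\gamma_0$ & $\theta$ & $s_0$ & $H_\rho$\\ \hline
I & points & $\sqrt5$ & $2$ & $1$ & $n_\rho/k$\\
II & balls & $\gl$ & $1$ & $\sqrt2$ & $(n_\rho/k)\log n$\\
III & balls & $\gs$ & $1/2$ & $\sqrt2$ & $(n_\rho/k)^2\log n$
\end{tabular}
\end{center}
Put $\gamma=\gamma_0+\eps$. In this section and the next, we fix a scale and choose the unit of length so that $\rho=1$. We need only two properties of the parameters:
\begin{align}
s_0^2+(1+s_0)^2&\le\gamma_0^2,\label{eq:p1}\\
\sqrt{1+2\theta}\,(1+r_b)-r_b&\le\gamma_0+\delta\quad\text{for every small ball }b.\label{eq:p2}
\end{align}
The first is an equality in Cases I and III. For the second, in Case I we have $r_b=0$. In Cases II and III, the left side increases in $r_b$ with slope less than one, and at $r_b=1+\sqrt2$ it equals $\gl$ and $1+\sqrt2$, respectively.

\begin{definition}
A point $y\in\HH$ is \emph{low} if $f(y)\le1$ and $U(y)\ge1.9$. A point $x\in\HH$ is \emph{high} if $f(x)>\gamma$.
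\end{definition}

Our task at this scale is to tell low points from high ones.

\subsection{Test sets}

The next lemma lets the preprocessing search over all queries. Its proof is a greedy argument of the kind used for core-sets \cite{BHI}.

\begin{lemma}\label{lem:test}
Given a finite set $V\subset\HH$, one can compute, in polynomial time for fixed $\eps$, a set $\T(V)$ of $(2|V|)^{O_\eps(1)}$ points that uses one new coordinate and has the following property. Every $q\in\HH$ within distance $8$ of $V$ has a \emph{proxy} $\tilde q\in\T(V)$, meaning that
\[
\bigl|\nr{q-v}-\nr{\tilde q-v}\bigr|\le\eta\quad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
Let $e$ be the unit vector of a coordinate not used by $V$, and let $\xi=\eta^2/100$. Given $q$, move the origin to a point of $V$ so that $\nr q\le8$. Start with the subspace $W=\{0\}$, and let $p$ always denote the orthogonal projection of $q$ to $W$. While some $v\in V$ has $|\langle q-p,v\rangle|>\xi\nr v$, replace $W$ by $W+\R v$. Each step decreases $\nr{q-p}^2$ by at least $\xi^2$, so there are at most $64/\xi^2$ steps.

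At the end, put $q^*=p+\nr{q-p}\,e$. Then $\nr{q^*}=\nr q$. For $v\in V$, let $\Delta$ be the absolute difference of $\nr{q-v}$ and $\nr{q^*-v}$, and let $\Sigma$ be their sum. We have
\[
\Delta\Sigma=2|\langle q-p,v\rangle|\le2\xi\nr v\le2\xi(\Sigma+8).
\]
Since $\Sigma\ge\Delta$, either $\Delta=0$ or $\Delta\le2\xi+16\xi/\Delta$. Hence $\Delta\le\eta/2$.

It thus suffices to go over all choices of the origin and of at most $64/\xi^2$ points of $V$ spanning $W$. For each choice, add to $\T(V)$ an $(\eta/2)$-net of the ball of radius $8$ in $W+\R e$.
\end{proof}

If $V$ contains all the centers, then passing to a proxy changes both $f$ and $U$ by at most $\eta$.

\subsection{Hubs}

For $S\subseteq\B$, let $g_S$ be the average of the centers of the balls in $S$.

\begin{definition}\label{def:fit}
A point $y$ \emph{fits} a point $z$ if there is a set $S$ of $h$ small balls, each within distance $1+2\eta$ of $y$, such that
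\[
\Bigl\lVert\frac{y+g_S}2-z\Bigr\rVert^2\le\theta\avg_{b\in S}(1+r_b)^2+\delta .
\]
We call $S$ a \emph{witness}. Note that $\nr{y-z}\le6$ in this case.
\end{definition}

\begin{lemma}\label{lem:hubs}
There is a deterministic polynomial time procedure that receives low points one at a time, and assigns to each a point that it fits, called its \emph{hub}. The total number of distinct hubs is $O_\eps(H_\rho)$.
\end{lemma}

\begin{proof}
Consider Case I. Given a low point $y$, choose a set $S$ of $h$ input points within distance $1$ of $y$. They are active by Lemma~\ref{lem:active}. If an existing hub is within distance $\sqrt{2+\delta}$ of $(y+g_S)/2$, return it. Otherwise, create the hub $z=(y+g_S)/2$.

A new hub $z$ is at least as close to $g_S$ as $y$ is. By \eqref{eq:var}, the average squared distance from $z$ to $S$ is thus at most $1$. By Markov's inequality, $\Omega(\delta k)$ active points are within distance $\sqrt{1+\delta/4}$ of $z$. The hubs are more than $\sqrt{2+\delta}$ apart, so by Observation~\ref{obs:rankin} each active point is counted for $O(1/\delta)$ hubs. Hence there are $O(n_\rho/(\delta^2k))$ hubs.

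In Cases II and III the hubs are chosen in advance. Let $t=1/\theta\in\{1,2\}$, and let $\T_0$ be the test set of the set of all centers. Consider any $\tilde y\in\T_0$ with $f(\tilde y)\le1+\eta$ and $U(\tilde y)>1.6$. By Lemmas~\ref{lem:small} and~\ref{lem:active}, we can fix a set $S=S(\tilde y)$ of $h$ small active balls within distance $1+\eta$ of $\tilde y$. Let $z$ be the average of the centers of $t$ independent uniformly random balls of $S$, and put $A=\theta\avg_{b\in S}(1+r_b)^2=O(1)$. Since $\theta\ge1/4$,
\[
\E\Bigl\lVert\frac{\tilde y+g_S}2-z\Bigr\rVert^2
=\frac{\nr{\tilde y-g_S}^2}4+\theta\avg_{b\in S}\nr{c_b-g_S}^2
\le\theta\avg_{b\in S}\nr{c_b-\tilde y}^2\le A+O(\eta).
\]
Call a $t$-tuple from $S$ \emph{good} for $\tilde y$ if the squared norm on the left is at most $A+\delta/2$. By Markov's inequality, $\Omega(\delta k^t)$ of the $n_\rho^t$ tuples of active balls are good for $\tilde y$. So the greedy hitting set algorithm finds $O_\eps((n_\rho/k)^t\log n)$ tuples that include a good one for every $\tilde y$. Their averages are the hubs.

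Now let $y$ be a low point. It is within distance $4$ of a center, so it has a proxy $\tilde y\in\T_0$, and $\tilde y$ is among the points considered above. Return the average $z$ of a selected tuple that is good for $\tilde y$. The balls of $S=S(\tilde y)$ are within distance $1+2\eta$ of $y$. Write $w=2z-g_S=\sum_{b\in S}\lambda_bc_b$, where $\sum\lambda_b=1$ and $\sum|\lambda_b|\le3$. Then $\nr{(y+g_S)/2-z}=\nr{y-w}/2$, the same holds for $\tilde y$, and
\[
\nr{y-w}^2-\nr{\tilde y-w}^2=\sum_{b\in S}\lambda_b\bigl(\nr{y-c_b}^2-\nr{\tilde y-c_b}^2\bigr)=O(\eta).
\]
Thus $y$ fits $z$, with witness $S$.
\end{proof}

\section{Separating low points from high points}\label{sec:simplex}

\begin{definition}
A sequence of pairs $(y_1,x_1),(y_2,x_2),\dots$ is \emph{confusing} for a point $z$ if, for every $j$, the point $y_j$ is low and fits $z$, the point $x_j$ is high, and
\[
\bigl|\nr{y_j-w}-\nr{x_j-w}\bigr|\le6\eta
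\quad\text{for all }w\in\{z,y_1,x_1,\dots,y_{j-1},x_{j-1}\}.
\]
\end{definition}

All the points of such a sequence are within distance $7$ of $z$. We prove that its length is bounded independently of $n$, $k$ and $d$.

\subsection{Extracting a simplex}

The first step is a finite form of an argument from Banach space theory \cite{BS,KM}.

\begin{lemma}\label{lem:ramsey}
There is a number $L=L(M)$ with the following property. From any confusing sequence of length $L$, one can choose $M$ low points, $M$ high points, and a number $s\ge0$, so that all pairwise squared distances among the $2M$ points are $2s^2\pm O(\eta)$.
\end{lemma}

\begin{proof}
Color each pair of indices $i<j$ by the two numbers $\nr{y_i-y_j}^2$ and $\nr{x_i-x_j}^2$, rounded down to multiples of $\eta$. There are $O(M^2)$ colors. By Ramsey's theorem, if $L$ is large, there are $2M$ indices all of whose pairs have the same color $(A,B)$. Renumber them $1,\dots,2M$, keeping their order. For $i<j$, the definition of a confusing sequence gives
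\[
\nr{y_i-x_j}^2=A\pm O(\eta),\qquad\nr{x_i-y_j}^2=B\pm O(\eta).
\]
Let $Y,Y'$ be uniform in $y_1,\dots,y_M$, and let $X,X'$ be uniform in $x_{M+1},\dots,x_{2M}$, all independent. By \eqref{eq:var},
\[
2\E\nr{X-Y}^2\ge\E\nr{X-X'}^2+\E\nr{Y-Y'}^2 .
\]
That is, $2A\ge(1-1/M)(A+B)-O(\eta)$, so $B\le A+O(\eta)$. Using $x_1,\dots,x_M$ and $y_{M+1},\dots,y_{2M}$ instead gives $A\le B+O(\eta)$. Now take $y_1,\dots,y_M,x_{M+1},\dots,x_{2M}$, and $2s^2=A$.
\end{proof}

For the rest of this section, suppose that a confusing sequence of length $L$ exists. Rename the points of Lemma~\ref{lem:ramsey} as $y_1,\dots,y_M$ and $x_1,\dots,x_M$. We call them \emph{vertices}, and denote their average by $a$.

\begin{lemma}\label{lem:avg}
Every vertex $v$ has $\nr{v-a}^2=s^2\pm O(\eta)$. The average $a_I$ of any nonempty set $I$ of vertices has $\nr{a_I-a}=O(|I|^{-1/2})$. Moreover, if $\nr{p-a}=O(1)$, then
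\begin{equation}\label{eq:avg}
\avg_{v\in I}\nr{p-v}^2=\nr{p-a}^2+s^2\pm O(|I|^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
If $\sum_v\lambda_v=0$ and $\sum_v|\lambda_v|\le2$, then
\[
\Bigl\lVert\sum_v\lambda_vv\Bigr\rVert^2
=-\frac12\sum_{u\ne v}\lambda_u\lambda_v\nr{u-v}^2
=s^2\sum_v\lambda_v^2\pm O(\eta).
\]
The vector $a_I-a$ has this form, with $\sum_v\lambda_v^2=1/|I|-1/(2M)$. Since $s=O(1)$ and $\eta\le2/|I|$, the first two claims follow. For the third, average the identity $\nr{p-v}^2=\nr{p-a}^2+\nr{v-a}^2-2\langle p-a,v-a\rangle$ over $v\in I$.
\end{proof}

\subsection{Bounding the radius of the simplex}

Let $S_j$ be a witness that $y_j$ fits $z$, and put $\beta=\delta/100$. A ball is \emph{popular} if it belongs to at least $\beta M/4$ of the sets $S_1,\dots,S_M$.

\begin{lemma}\label{lem:popular}
There are at least $\beta k/4$ popular balls.
\end{lemma}

\begin{proof}
Choose $i$ and $j$ independently and uniformly from $\{1,\dots,M\}$, and choose $b$ uniformly from $S_j$. Write $g_j=g_{S_j}$ and $m_j=(y_j+g_j)/2$. Since $\langle u,v\rangle\le\nr{(u+v)/2}^2$ for all $u,v$,
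\begin{align*}
\E\nr{c_b-y_i}^2-\E\nr{c_b-y_j}^2
&=2\E\langle g_j-\E g_j,\;y_j-\E y_j\rangle
\le2\E\nr{m_j-\E m_j}^2\\
&\le2\E\nr{m_j-z}^2\le2\theta\,\E(1+r_b)^2+2\delta .
\end{align*}
We have $\nr{c_b-y_j}\le1+r_b+2\eta$. Also, \eqref{eq:avg} implies that $\E\nr{c_b-x_i}^2=\E\nr{c_b-y_i}^2+o(1)$. Therefore the random variable
\[
Q=\nr{c_b-x_i}^2-(1+2\theta)(1+r_b)^2
\]
has $\E Q\le3\delta$. Since $Q\ge-80$, Markov's inequality gives $\Pr[Q\le4\delta]\ge\delta/(80+4\delta)\ge\beta$. When $Q\le4\delta$, property \eqref{eq:p2} yields
\[
\dist(x_i,b)\le\sqrt{1+2\theta}\,(1+r_b)+2\delta-r_b\le\gamma_0+3\delta<\gamma .
\]
So for some fixed $i$, at least $\beta Mk/2$ pairs $(j,b)$ with $b\in S_j$ satisfy $\dist(x_i,b)<\gamma$. As $x_i$ is high, these pairs involve fewer than $k$ distinct balls. The unpopular balls account for at most $\beta Mk/4$ of the pairs, and each popular ball accounts for at most $M$.
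\end{proof}

\begin{lemma}\label{lem:radius}
We have $s\le s_0+o(1)$.
\end{lemma}

\begin{proof}
Let $b$ be popular. Applying \eqref{eq:avg} to $c_b$ and the vertices $y_j$ with $b\in S_j$ gives
\begin{equation}\label{eq:pop}
\nr{c_b-a}^2+s^2\le(1+r_b)^2+o(1).
\end{equation}
For points, this already says that $s^2\le1+o(1)$.

For balls, let $b$ and $b'$ be independent uniformly random popular balls, and put $\bar r=\E r_b$. By Lemma~\ref{lem:popular} and since $k\ge M$, the probability that $b=b'$ is $o(1)$. Otherwise, $\nr{c_b-c_{b'}}\ge r_b+r_{b'}$. Popular balls are small, so by \eqref{eq:var},
\[
\E\nr{c_b-a}^2\ge\tfrac12\E(r_b+r_{b'})^2-o(1)=\E r_b^2+\bar r^2-o(1).
\]
Taking expectations in \eqref{eq:pop}, we get $s^2\le1+2\bar r-\bar r^2+o(1)\le2+o(1)$.
\end{proof}

\subsection{A double count}

Since the rank is exact, an error of even one ball matters. We therefore compare the low vertices with the high vertices separately for each ball.

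\begin{lemma}\label{lem:short}
Every confusing sequence has length less than $L$.
\end{lemma}

\begin{proof}
Otherwise, consider the vertices above. For $b\in\B$, let $u(b)$ be the number of indices $j$ with $\dist(y_j,b)>1$, and let $w(b)$ be the number of indices $j$ with $\dist(x_j,b)>\gamma$. We claim that $w(b)\le u(b)$. There are three possibilities.
\begin{enumerate}
\item If $u(b)=M$, there is nothing to prove.

\item Suppose that $M/2\le u(b)<M$. Some point $p\in b$ is within distance $1$ of a vertex, so $\nr{p-a}\le1+s+o(1)$. The vertices counted by $w(b)$ are at distance more than $\gamma$ from $p$. If $w(b)\ge M/2$, then \eqref{eq:avg}, Lemma~\ref{lem:radius} and \eqref{eq:p1} give
\[
\gamma^2\le(1+s)^2+s^2+o(1)\le\gamma_0^2+o(1),
\]
which is false for large $M$. Hence $w(b)<M/2\le u(b)$.

\item Suppose that $u(b)<M/2$. Then more than $M/2$ vertices are within distance $1$ of $b$. Since $b$ is convex, so is their average. By Lemma~\ref{lem:avg}, $\dist(a,b)\le1+o(1)$, and every $x_j$ has $\dist(x_j,b)\le1+s+o(1)$. This is less than $\gamma$ by Lemma~\ref{lem:radius} and \eqref{eq:p1}. Hence $w(b)=0$.
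\end{enumerate}
Each $y_j$ has at least $k$ balls within distance $1$, and each $x_j$ has at most $k-1$ balls within distance $\gamma$. Therefore
\[
M(n-k+1)\le\sum_{b\in\B}w(b)\le\sum_{b\in\B}u(b)\le M(n-k),
\]
a contradiction.
\end{proof}

\section{Construction of the sublinear space data structure}\label{sec:ds}

\subsection{Construction}

We store the set $Z$ and the values of $f$ on it. In addition, we build a structure for every scale with $n_\rho\ge h$. We describe it for $\rho=1$.

Each hub $z$ in use has a list of \emph{landmarks}. The \emph{signature} $\sigma_z(q)$ of a point $q$ is the vector of its distances to these landmarks. Signatures are compared in the maximum norm. Initially no hub is in use. The construction proceeds in rounds.
\begin{enumerate}
\item Let $V$ consist of all the centers and all the current landmarks. Compute $\T=\T(V)$.

\item Assign hubs to the low points of $\T$, using Lemma~\ref{lem:hubs}. As soon as a hub $z$ that is not yet in use is returned, put it in use, with $z$ as its only landmark, and start a new round.

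\item Look for a low point $y\in\T$, with hub $z$, and a high point $x\in\T$, such that $\sigma_z(y)$ and $\sigma_z(x)$ are within $6\eta$. If there is such a pair, append $y$ and $x$ to the landmarks of $z$, and start a new round.

\item Otherwise, stop. For each hub $z$ in use, store its landmarks and a \emph{table}. The table lists the vectors $\sigma_z(y)$, for the low points $y\in\T$ with hub $z$, with coordinates rounded down to multiples of $\eta$ and with duplicates removed.
\end{enumerate}
The distance from a query in $\R^d$ to a landmark depends only on the first $d$ coordinates of the landmark and on the norm of the remaining ones. So each landmark is stored in $d+1$ words.

\subsection{Answering a query}

A scale \emph{accepts} a query $q$ if, for one of its hubs $z$, the signature $\sigma_z(q)$ is within $3\eta$ of an entry in the table of $z$, in the units of that scale. We return the minimum of $U(q)$ and of the numbers $(\gamma+\eta)\rho$, over all scales $\rho$ that accept $q$.

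\subsection{Correctness}

\begin{lemma}\label{lem:size}
The construction at scale $\rho$ stops after $O_\eps(H_\rho)$ rounds, and stores $O_\eps(dH_\rho)$ words.
\end{lemma}

\begin{proof}
There are $O_\eps(H_\rho)$ hubs by Lemma~\ref{lem:hubs}. The pairs appended to the landmarks of a hub form a confusing sequence, so by Lemma~\ref{lem:short} there are fewer than $L$ of them. This bounds the number of rounds. A table entry has at most $2L$ coordinates, each in $[0,13]$. So a table has at most $(13M+1)^{2L}=O_\eps(1)$ entries.
\end{proof}

\begin{lemma}\label{lem:decide}
If scale $\rho$ accepts $q$, then $f(q)\le(\gamma+\eta)\rho$. If $f(q)\le(1-\eta)\rho$ and $U(q)\ge2\rho$, then scale $\rho$ was built, and it accepts $q$.
\end{lemma}

\begin{proof}
Take $\rho=1$, and let $\T$ be the test set of the last round.

Suppose that $q$ is accepted at a hub $z$. Then $\sigma_z(q)$ is within $4\eta$ of $\sigma_z(y)$, for some low $y\in\T$ with hub $z$. As $z$ is a landmark, $\nr{q-z}\le7$. So $q$ has a proxy $\tilde q\in\T$, and $\sigma_z(\tilde q)$ is within $5\eta$ of $\sigma_z(y)$. Step (C) found no pair, so $\tilde q$ is not high. Hence $f(q)\le\gamma+\eta$.

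For the second claim, $q$ is low. By Lemmas~\ref{lem:small} and~\ref{lem:active}, we have $n_\rho\ge h$, and $q$ is within distance $4$ of a center. Its proxy $\tilde q\in\T$ is also low. If $z$ is the hub of $\tilde q$, then $\sigma_z(q)$ is within $2\eta$ of the table entry of $\tilde q$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:upper}
Fix $\eps>0$. Given $n$ disjoint balls in $\R^d$ and a number $1\le k\le n$, each of the following data structures for the $k$th nearest neighbor distance can be built deterministically, in time polynomial in $n$ and $d$.
\begin{enumerate}
\item If all the balls are points, a $(\sqrt5+\eps)$-approximate structure of size $O_\eps(dn/k)$.
\item A $(\gl+\eps)$-approximate structure of size $O_\eps(d(n/k)\log n)$.
\item A $(\gs+\eps)$-approximate structure of size $O_\eps(d(n/k)^2\log n)$.
\end{enumerate}
Each is correct for all queries, and its query time is linear in its size.
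\end{theorem}

\begin{proof}
By \eqref{eq:active}, $\sum_\rho n_\rho/k=O_\eps(n/k)$, and so $\sum_\rho(n_\rho/k)^2=O_\eps((n/k)^2)$. The size bounds follow from Lemmas~\ref{lem:coarse} and~\ref{lem:size}. There are polynomially many rounds in total, and each takes polynomial time and adds one coordinate.

Let $D$ be the answer to a query $q$. Lemmas~\ref{lem:coarse} and~\ref{lem:decide} give $D\ge f(q)$. Let $\rho$ be the smallest scale with $f(q)\le(1-\eta)\rho$. Either $U(q)<2\rho$, or scale $\rho$ accepts $q$. In both cases,
\[
D\le(\gamma+\eta)\rho\le\frac{(\gamma+\eta)(1+\eps)}{1-\eta}f(q)=(\gamma_0+O(\eps))f(q).
\]
It remains to decrease $\eps$ by a constant factor.
\end{proof}

\begin{remark}\label{rem:bits}
Both parts of the proof of Lemma~\ref{lem:decide} have $\eta$ to spare. So the stored landmarks may be moved by $\eta\rho$. It also suffices to evaluate $U$ from above, within a factor of $1+\eps$. Consequently, if $f=\Omega(1)$ and the input lies within distance $\Phi\ge2$ of the origin, words of $O_\eps(\log(d\Phi))$ bits suffice. The hard inputs of the next section are of this kind, with $\Phi=O(n)$.
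\end{remark}

\section{Lower bounds}\label{sec:lower}

We now allow randomized data structures, which need only answer each fixed query correctly with probability $2/3$. Preprocessing and query time are unrestricted. Fix a factor $\alpha<\gamma_0$, where $\gamma_0$ is one of the three thresholds, and let $\xi>0$ be sufficiently small in terms of $\alpha$. The constants in $O(\xi)$ are absolute, and all other constants may depend on $\alpha$.

\begin{definition}
A \emph{gadget with $N$ switches} consists of a set of \emph{fixed} balls, points $p_1,\dots,p_N$, and queries $q_1,\dots,q_N$. The fixed balls and the points $p_i$ are pairwise disjoint. For each $i$, the point $p_i$ and exactly $k-1$ fixed balls are within distance $1+O(\xi)$ of $q_i$. All other fixed balls and points $p_j$ are at distance at least $\gamma_0-O(\xi)$ from $q_i$.
\end{definition}

\begin{lemma}\label{lem:encode}
If a gadget has $N$ switches and at most $n-N$ fixed balls, then every $\alpha$-approximate structure for inputs of size $n$ needs $\Omega(N)$ bits.
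\end{lemma}

\begin{proof}
Given $\omega\in\{0,1\}^N$, take the fixed balls and the points $p_i$ with $\omega_i=1$. Pad the input to size $n$ with points at distance at least $10$ from the gadget and from each other. If $\omega_i=1$ then $f(q_i)\le1+O(\xi)$, and otherwise $f(q_i)\ge\gamma_0-O(\xi)$. So the answer to $q_i$ reveals $\omega_i$ with probability at least $2/3$. For uniformly random $\omega$, Fano's inequality shows that the structure carries $\Omega(1)$ bits of information about each of the $N$ independent bits of $\omega$.
\end{proof}

\subsection{Gadgets from nearly orthogonal vectors}

A random choice shows that, for some $\tau=\tau(\xi)>0$, the space $\R^d$ contains $\lfloor2^{\tau d}\rfloor$ unit vectors $u_1,u_2,\dots$ with $|\langle u_i,u_j\rangle|\le\xi$ for $i\ne j$.

\begin{lemma}\label{lem:orth}
\begin{enumerate}
\item For $\gamma_0=\sqrt5$, there is a gadget in $\R^d$ with $k-1$ fixed points and $\min(k,\lfloor2^{\tau d}\rfloor)$ switches.
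\item For $\gamma_0=\gs$ and $2^{\tau d}\ge2k$, there is a gadget in $\R^d$ with $k-1$ fixed balls and $k$ switches.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Place $k-1$ distinct points within distance $\xi$ of the origin. Put $q_i=u_i$ and $p_i=2u_i$. Then $\nr{q_i-p_i}=1$, and $\nr{q_i-p_j}^2\ge5-4\xi$ for $j\ne i$.

(B) The fixed balls are unit balls centered at $\sqrt2(1+\xi)u_j$, for $k<j<2k$. The squared distance between two centers is at least $4(1+\xi)^2(1-\xi)>4$, so they are disjoint. For $i\le k$, put $q_i=\sqrt2u_i$ and $p_i=(1+\sqrt2)u_i$. Each $p_i$ is at distance more than $2$ from every center. The distance from $q_i$ to every center is $2\pm O(\xi)$, and $\nr{q_i-p_i}=1$. Finally, for $j\ne i$,
\[
\nr{q_i-p_j}^2\ge2+(1+\sqrt2)^2-O(\xi)=\gs^2-O(\xi).\qedhere
\]
\end{proof}

\subsection{A gadget from Reed--Muller codes}

To reach $\gl$, we need a bipartite graph of large degree whose vertices, up to graph distance three, can be placed like those of a hypercube. The degree of the hypercube itself is only logarithmic in its size. We use instead the Cayley graph behind the short code \cite{BGHMRS}. The connection between local testability and embeddings of Cayley graphs is due to Gopalan, Vadhan and Zhou \cite{GVZ}. We rely on the following theorem of Bhattacharyya \emph{et al.}

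\begin{theorem}[\cite{BKSSZ}]\label{thm:rm}
There is an absolute constant $\kappa>0$ with the following property. Let $0\le D<m$, and let $g:\F_2^m\to\F_2$ have Hamming distance $\mu2^m$ from the polynomials of degree at most $D$. For a uniformly random affine subspace $A\subseteq\F_2^m$ of dimension $D+1$,
\[
\Pr\Bigl[\sum_{x\in A}g(x)=1\Bigr]\ge\kappa\min(2^{D+1}\mu,1).
\]
\end{theorem}

\begin{lemma}\label{lem:graph}
There is an integer $t=t(\xi)$ such that, for every $m>t$, there is a $2^m$-regular bipartite graph on $n\le2^{(m+1)^t}$ points of $\R^{O(\log n)}$ in which
\begin{enumerate}
\item adjacent vertices are at distance between $1$ and $1+O(\xi)$,
\item distinct vertices on the same side are at distance more than $\sqrt2$, and
\item nonadjacent vertices on opposite sides are at distance at least $\sqrt3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t\ge1$ so that $\pi=2^{-t}$ is at most $\kappa\xi/3$. Let $G$ be the group of functions $\F_2^m\to\F_2$, modulo the polynomials of degree at most $m-t-1$. Then $\log_2|G|=\sum_{i\le t}\binom mi\le(m+1)^t$.

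For $g\in G$, let $w(g)$ be the least Hamming weight of a representative. A nonzero polynomial of degree at most $m-t-1$ has even weight, which is at least $2^{t+1}\ge4$. So the parity of $w$ is a homomorphism, and exactly $2^m$ elements have $w=1$. Join $g$ and $g'$ if $w(g+g')=1$. This is a $2^m$-regular bipartite graph on $n=|G|$ vertices, whose sides are the two parity classes.

For an affine subspace $A$ of dimension $m-t$, the bit $\sum_{x\in A}g(x)$ does not depend on the representative of $g$. Let $\rej(g)$ be the probability that this bit is $1$, for a random $A$. A given point lies in $A$ with probability $\pi$, and two given points do so with probability at most $\pi^2$. Thus $\rej(g)=\pi$ if $w(g)=1$. If $w=w(g)\le3/\kappa$, consider the event that $A$ contains exactly one point of the support of a lightest representative. It gives
\[
\rej(g)\ge w\pi-w(w-1)\pi^2\ge(1-\xi)w\pi .
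\]
If $w>3/\kappa$, then Theorem~\ref{thm:rm} gives $\rej(g)\ge\kappa\min(w\pi,1)\ge3\pi$. Hence $\rej(g)/\pi\ge(1-\xi)\min(w(g),3)$ for all $g$.

Map $g$ to the real $0/1$ vector of its bits over all subspaces $A$, scaled so that the squared distance between the images of $g$ and $g'$ is $\rej(g+g')/\pi$. Reduce the dimension to $O(\xi^{-2}\log n)$ with distortion $1+\xi$, by the Johnson--Lindenstrauss lemma \cite{JL}. Scaling by a suitable factor $1+O(\xi)$ gives (A)--(C).
\end{proof}

\begin{lemma}\label{lem:code}
For $\gamma_0=\gl$, $k=2^m+1$, and $n$ as in Lemma~\ref{lem:graph}, there is a gadget in $\R^{O(\log n)}$ with $n/2$ fixed balls and $n/2$ switches.
\end{lemma}

\begin{proof}
Put $r=1+\sqrt2$, and scale the graph by $1+r$. Center a fixed ball of radius $r$ at each vertex of one side. These balls are disjoint, as $\sqrt2(1+r)=2r$. Each vertex of the other side serves as both a point $p_i$ and its query $q_i$. Such a vertex is at distance between $1$ and $1+O(\xi)$ from the $k-1$ balls of its neighbors. Its distance to every other fixed ball is at least $\sqrt3(1+r)-r=\gl$, and its distance to every other $p_j$ is more than $2r>\gl$.
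\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:lower}
Consider $\alpha$-approximate data structures for the $k$th nearest neighbor distance, possibly randomized, where $\alpha$ is a constant.
\begin{enumerate}
\item If $\alpha<\sqrt5$, then for all $d$ and all $2\le k\le n/2$, a structure for $n$ points in $\R^d$ needs $\Omega\bigl(\min(n,\,2^{\Omega(d)}n/k)\bigr)$ bits.
\item If $\alpha<\gl$, then for infinitely many $n$ there are $d=O(\log n)$ and $k\ge2^{(\log n)^{\Omega(1)}}$ for which a structure for $n$ disjoint balls in $\R^d$ needs $\Omega(n)$ bits. In particular, for no fixed $\zeta>0$ is the size $(n/k^{\zeta})\,\mathrm{poly}(d,\log n)$ achievable.
\item If $\alpha<\gs$, then for all $2\le k\le n/2$, a structure for $n$ disjoint balls in $\R^{O(\log k)}$ needs $\Omega(n)$ bits.
\end{enumerate}
\end{theorem}

\begin{proof}
For (A) and (C), take $\lfloor n/(2k)\rfloor$ translates of the corresponding gadget of Lemma~\ref{lem:orth}, spaced $20$ apart along a line. Their union is a gadget with at most $n$ fixed balls and switches in total, so Lemma~\ref{lem:encode} applies. For (B), apply Lemma~\ref{lem:encode} to the gadget of Lemma~\ref{lem:code}, and note that $\log_2k>m\ge(\log_2n)^{1/t}-1$.
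\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} match part by part, and so they determine all three thresholds.

\section{Conclusions}\label{sec:concl}

We determined the approximation factors for which the $k$th nearest neighbor distance has a small summary in every dimension. For points the threshold is $\sqrt5$. For disjoint balls it is $\gl$ if the space must be nearly linear in $n/k$, and $\gs$ if it may be polynomial in $n/k$.

Several questions remain. For factors between $\gs$ and $\gl$, we do not know the best exponent of $n/k$: it is at most $2$, and our lower bound does not exclude $1+o(1)$. It would also be interesting to make the dependence on $1/\eps$ polynomial, and to answer queries without scanning the whole structure.

\end{document}
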